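\documentclass[runningheads,envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{algorithm}

\newcommand{\kw}[1]{\textup{\textbf{#1}}}
\newcommand{\var}[1]{\mathit{#1}}
\newcommand{\my}{\mathsf{my}.}
\newcommand{\nb}{\mathsf{nb}}
\newcommand{\Yes}{\mathsf{Yes}}
\newcommand{\No}{\mathsf{No}}
\newcommand{\In}{\mathsf{in}}
\newcommand{\Out}{\mathsf{out}}
\newcommand{\pfp}{\mathbf{pfp}}
\newcommand{\id}{\overline{\mathrm{id}}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Eval}{\mathrm{Eval}}
\newcommand{\Step}{\mathrm{Step}}
\newcommand{\every}{\kw{everywhere do}}

\title{One Walker Suffices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subtitle{A Short Proof that Distributed Register Automata
  Capture Functional Fixpoint Logic}
\titlerunning{One Walker Suffices}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
  We give a short, self-contained proof of a theorem of Bollig, Bouyer and
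  Reiter: on ordered graphs, distributed register automata and functional
  fixpoint logic are effectively equivalent. A formula is evaluated by a
  single walker whose only subroutine for getting around is depth-first
  search. Every node tries to launch such a walker, and a node starts over
  whenever it disagrees with a neighbor about whose walker to run. This
  replaces the spanning-tree protocol, the composition of automata, and the
  distributed arithmetic of the original proof. The converse translation
  needs only one fixpoint operator, which yields a normal form for the logic.
\end{abstract}


\section{Introduction}

This paper belongs to the \emph{descriptive complexity} of \emph{distributed
computing}. Its purpose is to simplify the proof of one of the
characterizations known in that field.

Descriptive complexity seeks logics that express exactly what a given class
of machines can decide. The model for such results is Fagin's
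characterization of NP by existential second-order logic~\cite{Fagin74}.
Closer to our subject, Vardi~\cite{Vardi82} and Abiteboul and
Vianu~\cite{AV89} showed that, on ordered structures, polynomial space
corresponds to relational while-programs and to partial fixpoint logic.

For networks of anonymous machines, results of this kind were obtained by
Hella et al.~\cite{Hella15}, Kuusisto~\cite{Kuusisto13} and
Reiter~\cite{Reiter15,Reiter17}. Bollig, Bouyer and Reiter~\cite{BBR19} went
on to networks with unique identifiers. Generalizing a model for rings due to
Aiswarya, Bollig and Gastin~\cite{ABG18}, they defined \emph{distributed
register automata}, whose nodes can store, compare and copy a fixed number of
identifiers. They proved these automata equivalent to \emph{functional
fixpoint logic}, in which partial fixpoints range over unary functions.

Their proof is the only one we know of, and most of its effort goes into the
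translation of formulas into automata. A first protocol elects a leader,
builds a spanning tree, and detects that the tree is finished. A notion of
centralized automaton then allows protocols on that tree to call one another.
Further protocols evaluate terms and compute the successor of an identifier.
Finally, to recognize that an induction over $\ell$ functions diverges on $n$
nodes, the network counts up to $n^{\ell n}$, passing carries along the tree.

\paragraph{Contributions.}
We replace this machinery by three observations.
\begin{enumerate}
\item \emph{One loop is enough.} A walker that moves along the edges can
  perform a task once at every node, by depth-first search, and it ends up
  where it started. Such loops can be nested freely. They handle atoms,
  quantifiers and fixpoint stages alike, with no need for successors of
  identifiers.
\item \emph{No counter is needed.} Divergence is detected by running two
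  copies of the induction, one twice as fast as the other.
\item \emph{No election phase is needed.} The smallest identifier is flooded
  while the walkers are already running, and nobody has to learn when the
  flooding is over. An exact invariant (Lemma~\ref{lem:patchwork}) shows that
  competing walkers do no harm.
\end{enumerate}
In the converse direction, we replace the nested inductions of~\cite{BBR19}
by a single one.

The ingredients are classical, and what we offer is their combination. Our
walker is a mobile agent with whiteboards, and it is well known that networks
can simulate such agents~\cite{BFFS03,CGMO06}. For traversal by a token,
see~\cite[Ch.~6]{Tel00}. The second observation is Floyd's cycle-finding
method~\cite[Sect.~3.1, Ex.~6]{Knuth97}. The third is a synchronous form of
the extinction principle~\cite[Ch.~7]{Tel00}, which also underlies the tree
construction of~\cite{BBR19}; we apply it to the entire computation.
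From~\cite{BBR19} we keep the correspondence between registers and unary
functions, the encoding of bits and reading heads as functions, and the
induction on formulas with its exhaustive computation of each stage. Our
proof does not rely on any lemma of these works.

The result to be proved is the following.

\begin{theorem}[Bollig, Bouyer and Reiter]\label{thm:main}
  A property of finite ordered graphs is decided by a distributed register
  automaton if and only if it is defined by a sentence of functional fixpoint
  logic. Both translations are effective.
\end{theorem}

Section~\ref{sec:prelim} fixes notation, and Sections~\ref{sec:automata}
and~\ref{sec:logic} recall the two formalisms from~\cite{BBR19}.
Section~\ref{sec:translate} contains the complete proof, and
Section~\ref{sec:conclusion} concludes.


\section{Preliminaries}\label{sec:prelim}

We fix a finite set $I$ of labels. As in~\cite{BBR19}, a \emph{graph} is
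simple, undirected and connected, its set of nodes is $V=\{0,\dots,n-1\}$
with $n\ge 2$, and every node has a label in $I$. Nodes are their own
\emph{identifiers} and are ordered as integers. A \emph{graph property} is a
set of graphs.

We write $\dist(u,v)$ for the distance between two nodes, which is always
less than $n$. The list $N[v]$ consists of $v$, followed by the neighbors of
$v$ in increasing order. Note that every node has at least one neighbor.


\section{Distributed register automata}\label{sec:automata}

Since Theorem~\ref{thm:main} concerns graph properties, we define only
automata that read labels and answer $\Yes$ or $\No$.

\begin{definition}[Distributed register automaton]
  An \emph{automaton} $A=(Q,R,\iota,\Delta,H,o)$ has finite sets $Q$ of
  \emph{states} and $R$ of \emph{registers}, an input function
  $\iota\colon I\to Q$, a transition maker $\Delta$ as defined below, a set
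  $H\subseteq Q$ of \emph{halting states}, and an output function
  $o\colon H\to\{\Yes,\No\}$.
\end{definition}

A \emph{local configuration} is an element of $Q\times V^R$, and a
\emph{configuration} $C$ gives each node $v$ a local configuration $C(v)$.
Initially, a node $v$ with label $a$ is in state $\iota(a)$ and holds $v$ in
all its registers. In each \emph{round}, all nodes act simultaneously. A node
whose state lies in $H$ has \emph{halted} and stays as it is. Any other node
$v$ feeds the local configurations of the list $N[v]$ to $\Delta$ and adopts
the result. The automaton \emph{decides} a property if, on every graph, all
nodes eventually halt, and they all output $\Yes$ exactly when the graph has
the property.

\begin{definition}[Transition maker]
  A \emph{transition maker}
  $\Delta=(\tilde Q,\tilde R,\tilde\iota,\tilde\delta,\tilde o)$ has a finite
  set $\tilde Q$ of \emph{inner states}, a finite set $\tilde R$ of
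  \emph{inner registers} disjoint from $R$, an initial state
  $\tilde\iota\in\tilde Q$, and functions
  \[
    \tilde\delta\colon \tilde Q\times Q\times 2^{(\tilde R\cup R)^2}
      \to \tilde Q\times(\tilde R\cup R)^{\tilde R}
    \qquad\text{and}\qquad
    \tilde o\colon \tilde Q\to Q\times\tilde R^{R}.
  \]
\end{definition}

An \emph{inner configuration} is an element of
$\tilde Q\times(V\cup\{\bot\})^{\tilde R}$. The initial one has state
$\tilde\iota$ and the undefined value $\bot$ in all inner registers. The
transition maker reads its list once, from left to right. On each entry, it
applies $\tilde\delta$ to its inner state, the state of the entry, and the
relation $<$ between the contents of all registers, inner or read ($\bot$ is
incomparable to everything). This gives the next inner state and, for each
inner register, the register from which to copy its next value. At the end,
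$\tilde o$ gives the new state of the node and, for each register, the inner
register from which to fill it. These last values are required to be defined.

\begin{remark}\label{rem:scan}
  A transition maker can memorize the first entry of its list, which is the
  node's own local configuration. While reading the other entries, it can
  keep a copy of the first one that satisfies a given \emph{condition}, by
  which we mean a Boolean combination of state tests and register comparisons
  on that entry and the memorized one. It can also keep the smallest value
  seen in a given register. By a product construction, it can carry out
  finitely many such searches in the same pass, and it can choose its output
  according to which of them succeeded. We shall need nothing else.
\end{remark}


\section{Functional fixpoint logic}\label{sec:logic}

\emph{Node variables} $x,y,\dots$ range over $V$, and \emph{function
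variables} $f,g,\dots$ over $V^V$. Terms and formulas are given by
\begin{align*}
  s,t &::= x \mid f(t),\\
  \varphi,\psi &::= \langle a\rangle t \mid s<t \mid E(s,t)
     \mid \neg\varphi \mid \varphi\vee\psi \mid \exists x\,\varphi
     \mid \pfp[f_i\colon\varphi_i]_{1\le i\le\ell}\,\psi .
\end{align*}
Here $\langle a\rangle t$ says that $t$ has label $a\in I$, and $E$ is
adjacency. Equality, $\forall$, and the other connectives are abbreviations.
A formula without $\pfp$ is \emph{first-order}.

The operator $\pfp$ binds $\bar f=(f_1,\dots,f_\ell)$ in the $\varphi_i$ and
in $\psi$, and it binds two node variables $\In$ and $\Out$ in the
$\varphi_i$. Given a graph and values for the free variables, it determines a
map $F\colon(V^V)^\ell\to(V^V)^\ell$. The $i$-th component of $F(\bar f)$
sends $v$ to $w$ if $w$ is the only node for which $\varphi_i$ holds with
$\In=v$ and $\Out=w$. If there is no such node, or more than one, it sends
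$v$ to $v$. The \emph{stages} are the tuples $s_k=F^k(\id)$, where $\id$
consists of $\ell$ identity functions. The \emph{partial fixpoint} is the
final value of the stages if they are eventually constant, and $\id$
otherwise. The formula $\pfp[f_i\colon\varphi_i]_i\,\psi$ holds if $\psi$
does when $\bar f$ is the partial fixpoint.

A \emph{sentence}, i.e., a formula without free variables, \emph{defines} the
set of graphs in which it holds. A sentence and an automaton are
\emph{equivalent} if the former defines the property that the latter decides.


\section{Translating between automata and logic}\label{sec:translate}

Theorem~\ref{thm:main} is the conjunction of
Propositions~\ref{prp:to-logic} and~\ref{prp:to-automata} below.

\subsection{From automata to logic}

\begin{proposition}\label{prp:to-logic}
  Given an automaton that decides a graph property, one can compute an
  equivalent sentence. It consists of a single $\pfp$ operator applied to
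  first-order formulas, and its stages are eventually constant on every
  graph.
\end{proposition}

\begin{proof}
  We replay the run of the automaton in slow motion. Each node $v$ keeps a
  \emph{record}, made up of a local configuration, an inner configuration,
  and a \emph{head}, which is an entry of $N[v]$ or $\bot$. At the start,
  both configurations are the initial ones and the head is $v$. In one
  \emph{tick}, all nodes $v$ do the following.
  \begin{enumerate}
  \item[(i)] If the head of $v$ is a node $w$, then the transition maker of
    $v$ reads the local configuration of $w$. The head advances to the next
    entry of $N[v]$, or to $\bot$ if there is none.
  \item[(ii)] If the heads of all nodes are $\bot$ and $v$ has not halted,
    then $v$ adopts the output of its transition maker, and resets its inner
    configuration and head.
  \end{enumerate}
  In all other cases the record is unchanged. Local configurations change
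  only when all heads are $\bot$, so each such tick completes exactly one
  round of the automaton. As the automaton halts, the records are eventually
  constant, and they then contain its final configuration.

  \emph{Encoding the records.}
  Regard the head as one more register, and let
  $R'=R\cup\tilde R\cup\{\var{head}\}$. For $r\in R'$, let $f_r(v)$ be the
  content of $r$ at $v$, or $v$ itself if that content is $\bot$. The rest of
  the record is its \emph{mode}: the state, the inner state, and the set of
  registers containing $\bot$. There are finitely many modes $m$. The initial
  mode of a node depends only on its label, so ``$x$ initially has mode $m$''
  is a first-order formula $\var{init}_m(x)$. Let $g_m(v)=v$ if the statement
  ``$v$ has mode $m$'' has the same truth value as at the start, and let
  $g_m(v)$ be the smallest neighbor of $v$ otherwise. Then ``$x$ has mode
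  $m$'' is expressed by
  \[
    \var{init}_m(x)\;\leftrightarrow\; g_m(x)=x,
  \]
  and the initial records are encoded by the identity functions.

  \emph{Defining a tick.}
  Put $w=f_{\var{head}}(v)$. The \emph{situation} of $v$ specifies the label
  of $v$, the modes of $v$ and $w$, the order relations among $v$ and all
  values $f_r(v)$ and $f_r(w)$, whether $w$ is the greatest neighbor of $v$,
  and whether all heads are $\bot$. There are finitely many situations, and
  each is described by a first-order formula $\sigma(\In)$. The situation
  determines whether (i) or (ii) applies, as well as the arguments passed to
  $\tilde\delta$ or $\tilde o$. Hence it determines the new mode of $v$. For
  each function $e$ among the $f_r$ and $g_m$, it also determines which of
  the following is the new value of $e(v)$: the node $v$, some $f_r(v)$, some
  $f_r(w)$, the smallest neighbor of $v$, or the smallest neighbor of $v$
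  greater than $w$. That value is defined by a first-order formula
  $\chi_{\sigma,e}(\In,\Out)$, which can be read off the automaton. With
  \[
    \varphi_e \;=\; \bigvee_\sigma\,
      \bigl(\sigma(\In)\wedge\chi_{\sigma,e}(\In,\Out)\bigr),
  \]
  stage $k$ of the system $[e\colon\varphi_e]_e$ therefore encodes the
  records after $k$ ticks. The required sentence is
  $\pfp[e\colon\varphi_e]_e\,\psi$, where $\psi$ says that every node has a
  mode whose state $q$ satisfies $q\in H$ and $o(q)=\Yes$.
  \qed
\end{proof}

\subsection{From logic to automata}

\begin{proposition}\label{prp:to-automata}
  Given a sentence of functional fixpoint logic, one can compute an
  equivalent automaton.
\end{proposition}

We first evaluate the sentence by a sequential program, and then let the
network run that program.

\begin{definition}[Walker]
  A \emph{walker} is a program that is located at one node at a time. It has
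  finitely many variables, each of which is a \emph{pointer}, ranging over
  $V$, or a \emph{flag}, ranging over a fixed finite set. A variable is
  either \emph{carried} by the walker or \emph{stored}, with one copy at each
  node. For a stored variable $f$, we write $\my f$ for the copy at the
  current node and $\nb.f$ for the copy at a neighbor $\nb$. The stored
  variables include two read-only ones, $\var{self}$ and $\var{label}$. The
  program is a finite list of instructions of four kinds:
  \begin{itemize}
  \item an assignment among the carried variables and those of the current
    node, which copies a pointer or sets a flag to a function of flags;
  \item $\kw{if}\ \exists\nb\,\theta\ \kw{goto}\ k$;
  \item $\kw{move}(\theta)$, which leads to the smallest neighbor $\nb$
    satisfying $\theta$;
  \item $\kw{output}\ \Yes$ or $\kw{output}\ \No$, which ends the execution.
  \end{itemize}
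  Here $\theta$ is a Boolean combination of flag tests and pointer
  comparisons, involving carried variables and variables $\my f$ and $\nb.f$.
\end{definition}

Initially, the pointers stored at $v$ hold $v$, the carried pointers hold the
starting node, $\var{label}$ holds the node's label, and all other flags are
$0$. Our walkers execute \kw{move} only when a suitable neighbor exists.
Since every node has a neighbor, they can also test conditions that do not
mention $\nb$. We use \kw{if}--\kw{then}--\kw{else} and
\kw{repeat}--\kw{until} as the usual abbreviations.

\subsubsection{Visiting every node.}
All movement takes place inside the loop ``$\every\ P$'' of
Algorithm~\ref{alg:every}. Each occurrence of this loop has three private
variables: a carried pointer $\var{from}$, a stored pointer $\var{parent}$,
and a stored bit $\var{mark}$. A \emph{block} is a program built from
assignments by sequencing, \kw{if}, \kw{repeat}, and \kw{everywhere}.

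\begin{algorithm}[htb]
  \caption{\; The loop $\every\ P$}\label{alg:every}
  \begin{tabular}{r@{\quad}l}
    1 & $\var{from}\gets\my\var{self}$\\
    2 & $\my\var{parent}\gets\var{from}$;\quad
        $\my\var{mark}\gets 1-\my\var{mark}$;\quad $P$\\
    3 & \kw{if} $\exists\nb\,(\nb.\var{mark}\ne\my\var{mark})$ \kw{then}\\
      & \qquad $\var{from}\gets\my\var{self}$;\quad
        $\kw{move}(\nb.\var{mark}\ne\my\var{mark})$;\quad \kw{goto} 2\\
    4 & \kw{if} $\my\var{parent}\ne\my\var{self}$ \kw{then}\\
      & \qquad $\kw{move}(\nb.\var{self}=\my\var{parent})$;\quad \kw{goto} 3
  \end{tabular}
\end{algorithm}

\begin{lemma}\label{lem:every}
  A block that terminates does so at the node where it started. If $P$ is a
  terminating block, then $\every\ P$ terminates after executing $P$ exactly
  once from each node.
\end{lemma}

\begin{proof}
  We use induction on blocks, where only \kw{everywhere} needs an argument.
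  The body $P$ returns to its starting node and leaves the private variables
  of the loop alone. Suppose that all marks are equal when the loop is
  entered, as they are the first time. In Line~3 the current node has been
  visited, so a neighbor has a different mark precisely if it is unvisited.
  In Line~4, the current node is its own parent precisely if it is the
  starting node. Thus the loop is a depth-first search. As the graph is
  connected, it executes Line~2 once at each node and stops at the starting
  node. All marks have then been flipped, so they are equal again.
  \qed
\end{proof}

\subsubsection{Evaluating formulas.}
Fix a sentence $\varphi_0$. By naming subterms with existentially quantified
variables, we may assume that its atoms are of the forms $\langle a\rangle x$,
$x<y$, $E(x,y)$ and $f(x)=y$, where the last one now counts as atomic. We
also rename bound variables, including $\In$ and $\Out$, so that no two
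binders share a variable. Each node variable becomes a carried pointer. Each
function variable $f$ becomes a stored pointer, whose copy at $v$ holds
$f(v)$.

\begin{lemma}\label{lem:eval}
  For each subformula $\varphi$ of $\varphi_0$, one can compute a block
  $\Eval(\varphi)$ that, started at any node, terminates with a carried bit
  $b_\varphi$ equal to the truth value of $\varphi$ under the current values
  of its free variables. It writes only to variables bound within $\varphi$
  and to auxiliary variables of its own.
\end{lemma}

\begin{proof}
  We use induction on $\varphi$, and apply Lemma~\ref{lem:every} to every
  loop.

  \emph{Atoms.} A walker standing at $x$ can check the four kinds of atoms by
  the tests $\my\var{label}=a$, \ $x<y$, \ $\exists\nb\,(\nb.\var{self}=y)$,
  and $\my f=y$. So we take
  \[
    \every\ \bigl(\kw{if}\ \my\var{self}=x\ \kw{then}\
      b_\varphi\gets\text{result of the test}\bigr).
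  \]

  \emph{Negation and disjunction.} Evaluate the immediate subformulas and
  combine their bits.

  \emph{Quantifiers.} For $\varphi=\exists x\,\psi$, we take
  \[
    b_\varphi\gets 0;\quad
    \every\ \bigl(x\gets\my\var{self};\ \Eval(\psi);\
      b_\varphi\gets\max(b_\varphi,b_\psi)\bigr).
  \]

  \emph{Fixpoints.} For $\varphi=\pfp[f_i\colon\varphi_i]_{1\le i\le\ell}\,
  \psi$, we take Algorithm~\ref{alg:pfp}. It uses two new $\ell$-tuples
  $\bar g,\bar h$ of stored pointers, a carried pointer $z$, and a carried
  flag $c\in\{0,1,2\}$. Copying a tuple of functions, setting it to $\id$, or
  comparing two tuples takes one \kw{everywhere} loop that treats each node
  in turn. The macro $\Step$ and the loop over $i$ are expanded in the
  program text.

  \begin{algorithm}[htb]
    \caption{\; $\Eval(\varphi)$ for
      $\varphi=\pfp[f_i\colon\varphi_i]_{1\le i\le\ell}\,\psi$}
    \label{alg:pfp}
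    \begin{tabular}{r@{\quad}l}
      1 & $\bar g\gets\id$;\quad $\bar h\gets\id$\\
      2 & \kw{repeat} $\Step(\bar g)$; $\Step(\bar h)$; $\Step(\bar h)$
          \kw{until} $\bar g=\bar h$\\
      3 & $\Step(\bar h)$;\quad \kw{if} $\bar g=\bar h$ \kw{then}
          $\bar f\gets\bar g$ \kw{else} $\bar f\gets\id$\\
      4 & $\Eval(\psi)$;\quad $b_\varphi\gets b_\psi$\\[1.5ex]
        & where $\Step(\bar e)$ stands for\\
      5 & $\bar f\gets\bar e$\\
      6 & \kw{for} $i=1,\dots,\ell$:\quad \every\\
      7 & \qquad $\In\gets\my\var{self}$;\quad $c\gets 0$\\
      8 & \qquad \every\\
      9 & \qquad\qquad $\Out\gets\my\var{self}$;\quad $\Eval(\varphi_i)$\\
      10 & \qquad\qquad \kw{if} $b_{\varphi_i}=1$ \kw{then}
           $\bigl(z\gets\Out;\ c\gets\min(c+1,2)\bigr)$\\
      11 & \qquad \kw{if} $c=1$ \kw{then} $\my e_i\gets z$
           \kw{else} $\my e_i\gets\my\var{self}$
    \end{tabular}
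  \end{algorithm}

  The macro $\Step(\bar e)$ replaces $\bar e$ by $F(\bar e)$. Indeed,
  $\bar f$ holds the old value of $\bar e$ throughout Lines~6--11. In Line~11
  the walker is back at the node $\In$, and $c=1$ precisely if exactly one
  value of $\Out$ satisfies $\varphi_i$, in which case that value is $z$.

  After $k$ passes through Line~2, we thus have $\bar g=s_k$ and
  $\bar h=s_{2k}$. Since $F$ acts on a finite set, the stages are eventually
  periodic, and $s_k=s_{2k}$ for every sufficiently large multiple $k$ of the
  period. So the loop ends, after some number $k\ge1$ of passes. Applying
  $F^k$ repeatedly gives $s_k=s_{2k}=s_{3k}=\cdots$. Hence the stages are
  eventually constant if and only if $F(s_k)=s_k$, and their final value is
  then $s_k$. Consequently, Line~3 sets $\bar f$ to the partial fixpoint, and
  Line~4 computes the truth value of $\varphi$.
  \qed
\end{proof}

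Let $W$ be the walker that first runs an \kw{everywhere} loop with empty
body, then runs $\Eval(\varphi_0)$, and finally outputs the result. From any
starting node, $W$ gives the correct answer, and it makes at least $n-1$
moves before doing so.

\subsubsection{Running the walker in the network.}
We now define an automaton $A$. Every node has a copy of every variable of
$W$, with the pointers in its registers and the flags in its state. The
program counter is treated as a carried flag, whose value $0$ denotes the
first instruction. In addition, a node has registers $\var{root}$ and
$\var{dest}$, and a \emph{status}, which is one of
\[
  \var{fresh},\quad \var{active},\quad \var{sending},\quad \var{idle},\quad
  \Yes,\quad \No .
\]
The input function records the label, sets the other flags to $0$, and sets
the status to $\var{fresh}$. The states with status $\Yes$ or $\No$ are
halting and output that status. A node that has not halted applies the first
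applicable rule of Algorithm~\ref{alg:rules}, if there is one. By
Remark~\ref{rem:scan}, this can be done by a transition maker that searches
in parallel for all conditions occurring in the rules and in $W$. The reset
in Rule~1 is possible because $\var{self}$ and $\var{label}$ never change.

\begin{algorithm}[htb]
  \caption{\; The transition maker of $A$}\label{alg:rules}
  \begin{tabular}{@{}l@{\quad}p{0.85\textwidth}@{}}
    Rule 1 & If some neighbor has a different $\var{root}$: return to the
      initial local configuration, except that $\var{root}$ receives the
      smallest $\var{root}$ value among the node and its neighbors.\\
    Rule 2 & If some neighbor has halted: copy the status of the first such
      neighbor.\\
    Rule 3 & If $\var{fresh}$ and $\var{root}=\var{self}$: become
      $\var{active}$.\\
    Rule 4 & If $\var{active}$: execute the current instruction of $W$ and
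      update the program counter. For \kw{move}, write the target into
      $\var{dest}$ and become $\var{sending}$. For \kw{output}, take the
      answer as the new status.\\
    Rule 5 & If $\var{sending}$: become $\var{idle}$.\\
    Rule 6 & If some neighbor is $\var{sending}$ with
      $\nb.\var{dest}=\my\var{self}$: copy the carried variables of the first
      such neighbor and become $\var{active}$.
  \end{tabular}
\end{algorithm}

Fix a graph, and let $C_0,C_1,\dots$ be the configurations in the run of $A$.
For each node $u$, we also consider the \emph{ideal run}
$C^u_0,C^u_1,\dots$ of the same automaton. It starts from $C_0$ with all
$\var{root}$ registers overwritten by $u$.

In this ideal run, $\var{root}$ is always $u$ and Rule~1 never applies. Node
$u$ becomes active in the first round, and Rule~3 never applies again. From
then on, until an answer is output, exactly one node is active or sending.
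Its carried variables, together with the stored variables of all nodes,
follow the execution of $W$ from $u$ by Rules~4--6, with two rounds for each
move. Finally, Rule~2 spreads the answer. This gives the first two of the
following facts.
\begin{enumerate}
\item[(a)] In each ideal run, all nodes eventually halt with the correct
  answer.
\item[(b)] If $t<n$, then no node has halted in $C^u_t$.
\item[(c)] If $\dist(u,v)\ge t$, then $C^u_t(v)=C^u_0(v)$.
\end{enumerate}
Fact~(c) follows by induction on $t$. If $\dist(u,v)\ge t+1$, then $v\ne u$
and all nodes of $N[v]$ are still fresh in $C^u_t$, so no rule applies at
$v$.

It remains to see that the real run is a patchwork of ideal runs. Let
$\mu_t(v)$ be the smallest node at distance at most $t$ from $v$, so that
$\mu_{t+1}(v)=\min_{w\in N[v]}\mu_t(w)$.

\begin{lemma}\label{lem:patchwork}
  For all $t\ge1$ and $v\in V$, we have $C_t(v)=C^{\mu_t(v)}_{t-1}(v)$.
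\end{lemma}

\begin{proof}
  In $C_0$, each node is its own $\var{root}$. So all nodes apply Rule~1 in
  the first round, which proves the case $t=1$. Now assume the claim for $t$.
  In particular, each node $w$ has $\var{root}=\mu_t(w)$ in $C_t$. Fix $v$
  and let $u=\mu_{t+1}(v)$.

  Suppose first that $\mu_t(w)=u$ for all $w\in N[v]$. Then $C_t$ and
  $C^u_{t-1}$ agree on $N[v]$, and therefore $C_{t+1}(v)=C^u_t(v)$.

  Otherwise, $\mu_t(w)>u$ for some $w\in N[v]$. Then $\dist(u,w)>t$, and so
  $t\le\dist(u,v)<n$. By~(b) and the induction hypothesis, $v$ has not halted
  in $C_t$. The $\var{root}$ values on $N[v]$ are not all equal and have
  minimum $u$, so Rule~1 gives $C_{t+1}(v)=C^u_0(v)$. By~(c), this equals
  $C^u_t(v)$.
  \qed
\end{proof}

\begin{proof}[of Proposition~\ref{prp:to-automata}]
  For $t\ge n$ we have $\mu_t(v)=0$ for all $v$, and hence $C_t=C^0_{t-1}$ by
  Lemma~\ref{lem:patchwork}. By~(a), all nodes eventually halt. They all
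  output $\Yes$ if the graph satisfies $\varphi_0$, and $\No$ otherwise. Each
  step in the construction of $A$ from $\varphi_0$ was effective.
  \qed
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. Applying
Proposition~\ref{prp:to-automata} and then Proposition~\ref{prp:to-logic}
also gives an analogue of the familiar normal form for relational partial
fixpoint logic (see~\cite{EF99}).

\begin{corollary}
  Every sentence of functional fixpoint logic can be effectively transformed
  into one that defines the same graph property and has a single $\pfp$
  operator, whose stages are eventually constant on every graph.
\end{corollary}


\section{Conclusion}\label{sec:conclusion}

The equivalence of distributed register automata and functional fixpoint
logic turns out to need very little reasoning about concurrency. Formulas are
evaluated by a sequential program, and the only argument about competing
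processes is Lemma~\ref{lem:patchwork}. That lemma relies just on the reset
rule and on facts~(b) and~(c), so it may serve to remove a distinguished
initiator in other synchronous models with identifiers.

Like the original construction, ours makes no attempt at efficiency, and it
leaves the parallelism of the network almost unused. It therefore does not
address the question, raised in~\cite{BBR19}, of which fragments of the logic
admit fast distributed evaluation.


\end{document}
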